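# A short proof of scattering for radial supercritical waves with bounded critical norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodson and Lawrie proved that a radial solution of the focusing cubic wave equation on $\mathbb R^{1+5}$ is global and scatters if it stays bounded in $\dot H^{3/2}\times\dot H^{1/2}$. They proved the same for one-equivariant wave maps from $\mathbb R^{1+3}$ to $\mathbb S^3$ and $\mathbb H^3$. We give a single short proof of these results. It uses the linear Strichartz, Hardy and Sobolev inequalities, the Arzelà–Ascoli theorem, and integration along characteristics.

## 1. Introduction

Let $N\in C^3(\mathbb R)$ satisfy $N(0)=N'(0)=N''(0)=0$. We consider real radial solutions of

$$
u_{tt}-\Delta u=F(u):=r^{-3}N(ru),\qquad x\in\mathbb R^5,\quad r=|x|. \tag{1}
$$

The choice $N(s)=s^3$ gives the focusing cubic equation. The choices $N(s)=2s-\sin 2s$ and $N(s)=2s-\sinh 2s$ give one-equivariant wave maps from $\mathbb R^{1+3}$ to $\mathbb S^3$ and $\mathbb H^3$, with radial coordinate $ru$ on the target.

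Write $\vec u=(u,u_t)$ and $\mathcal H=\dot H^{3/2}\times\dot H^{1/2}(\mathbb R^5)$. As in [DL], a *solution* on an interval $I$ satisfies Duhamel's formula, has $\vec u\in C(I;\mathcal H)$, and belongs to $S(J)=L^2_t(J;L^{10}_x)$ for each compact $J\subset I$.

**Theorem 1.** *For every $A>0$ there is a constant $C(A,N)$ such that every radial solution of (1) on an interval $I$ satisfies*

$$
\sup_{t\in I}\|\vec u(t)\|_{\mathcal H}\le A\quad\Longrightarrow\quad \|u\|_{S(I)}\le C(A,N).
$$

*If a radial solution with maximal interval $(T_-,T_+)$ stays bounded in $\mathcal H$ as $t\to T_+$, then $T_+=\infty$, and there is a radial free wave $u_L$ with $\|\vec u(t)-\vec u_L(t)\|_{\mathcal H}\to0$ as $t\to\infty$. The same holds in the negative time direction.*

This contains Theorems 1.1 and 1.2 of Dodson and Lawrie [DL]. They also remark that their method extends to other powers, which we do not consider.

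### Previous results

Conditional scattering for defocusing supercritical waves was proved by Kenig and Merle [KM], Killip and Visan [KV], and Bulut [B], among others. The radial focusing problem in three dimensions was solved by Duyckaerts, Kenig and Merle [DKM1]. In that dimension, Duyckaerts and Roy [DR] and Duyckaerts and Yang [DY] showed that a bound along a sequence of times suffices. Camliyurt and Kenig [CK] treated odd dimensions $d\ge7$.

To my knowledge, the existing proofs for focusing equations in dimensions five and higher follow the scheme of [DL]:

1. Profile decompositions and a perturbation theory produce a minimal non-scattering solution.
2. Double Duhamel arguments give it additional decay and, in [DL], additional regularity.
3. Self-similar blow-up is excluded separately. In [CK] this step is replaced by a general theorem from [DKM2].
4. Exterior energy estimates, proved in [KLS] for $d=5$, and comparison with a family of singular stationary solutions give a contradiction.

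### What is new

The contribution is a proof that needs none of these four steps. We show that $ru$ can be large at a point of a time slab only if one of the two free waves issued from the ends of the slab is non-negligible near that point. This bounds the scale-invariant measure of the set where $ru$ is large, and a Strichartz bootstrap finishes the proof.

The main ingredient is a Liouville theorem, Theorem 4, for solutions with no incoming or outgoing radiation. It assumes neither compactness of the trajectory nor finite energy, and it uses the equation only for $r>0$. Locally uniform limits therefore suffice. Finite-time blow-up, failure of scattering, and all three nonlinearities are handled by the same argument.

### Sources of ideas

The reduction to a one-dimensional wave equation is classical. The principle that non-radiative solutions should be stationary, and can be identified from spatial infinity, comes from [DKM1, DKM3, KLS, DL]. Characteristics are used to obtain pointwise decay in [KM]. Comparison with the two endpoint free waves appears in Tao's version [T] of Bourgain's argument for the Schrödinger equation. Our point selection is in the spirit of the doubling method of [PQS]. Applying unique continuation to a rescaled limit that vanishes on a time slice is in the spirit of [ESS]. No theorem from these papers is used below.

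**Notation.** Implicit constants depend only on $A$ and $N$. We write $\partial=(\partial_t,\partial_r)$ and

$$
\Pi=\{(t,r):t\in\mathbb R,\ r>0\},\qquad d\mu=r^{-2}\,dt\,dr,\qquad \psi=ru .
$$

The symmetries $u\mapsto\lambda u(t_0+\lambda t,\lambda x)$ preserve (1) and the $\mathcal H$ norm. They act on $\psi$ by

$$
\psi\mapsto\psi(t_0+\lambda t,\lambda r),\qquad t_0\in\mathbb R,\ \lambda>0. \tag{2}
$$

These changes of variables are isometries of the hyperbolic half-plane $\Pi$, whose area measure is $\mu$. They act transitively on $\Pi$.

## 2. Reduction to a measure bound

### Linear estimates

Hardy's inequality [SW] on $\mathbb R^5$ states that

$$
\||x|^{-s}g\|_{L^p}\le C_{s,p}\||\nabla|^sg\|_{L^p},\qquad 1<p<\infty,\quad 0\le s<5/p.
$$

Apply it with $p=2$, taking $s=3/2$ for $u$ and $s=1/2$ for $\nabla u$ and $u_t$. At each time this gives

$$
\sup_{r>0}\psi^2\le\int_0^\infty\big(\psi^2+r^2|\partial\psi|^2\big)\frac{dr}{r}\le C_0^2\|\vec u(t)\|_{\mathcal H}^2. \tag{3}
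$$

The first inequality is the embedding $H^1(\mathbb R)\subset L^\infty(\mathbb R)$ in the variable $\log r$.

Call $(q,p)$ admissible if $2\le q\le\infty$, $2\le p<\infty$ and $\frac1q+\frac2p\le1$, and set $\gamma(q,p)=\frac52-\frac1q-\frac5p$. Let $(q,p)$ and $(a,b)$ be admissible. The Strichartz estimates [GV, KT] say that the Duhamel solution of $v_{tt}-\Delta v=G$ on an interval $J\ni t_0$ obeys

$$
\|\vec v\|_{C(J;\mathcal H)}+\big\||\nabla|^{\frac32-\gamma(q,p)}v\big\|_{L^q_tL^p_x}
\le C\Big(\|\vec v(t_0)\|_{\mathcal H}+\big\||\nabla|^{\frac12+\gamma(a,b)}G\big\|_{L^{a'}_tL^{b'}_x}\Big).
$$

Put $Dv=|\nabla v|+|v|/r$ and

$$
\|v\|_{X(J)}=\|v\|_{S(J)}+\|v\|_{L^6(J\times\mathbb R^5)}+\|Dv\|_{L^3(J\times\mathbb R^5)}.
$$

Take $(q,p)=(2,10),(6,6),(3,3)$ and $(a,b)=(3,3)$. With Hardy's inequality in $L^3$, we get

$$
\|\vec v\|_{C(J;\mathcal H)}+\|v\|_{X(J)}\lesssim\|\vec v(t_0)\|_{\mathcal H}+\|\nabla G\|_{L^{3/2}(J\times\mathbb R^5)}. \tag{4}
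$$

Taking $(a,b)=(\infty,5/2)$ instead, we may replace the last norm by $\|\nabla G\|_{L^1_tL^{5/3}_x}$.

### Local theory

Suppose $\|\vec u(t)\|_{\mathcal H}\le A$ on $J$. By (3), $ru$ is bounded. On bounded sets, $|N^{(j)}(s)|\lesssim|s|^{3-j}$ for $j=0,1,2$. Since

$$
\partial_rF(u)=r^{-3}N'(ru)(u+ru_r)-3r^{-4}N(ru),
$$

we obtain

$$
|\nabla F(u)|\lesssim u^2Du,\qquad \|\nabla F(u)\|_{L^{3/2}_{t,x}}\lesssim\|u\|_{L^6_{t,x}}^2\|u\|_{X(J)}. \tag{5}
$$

The Sobolev and Hardy inequalities give $\|Du(t)\|_{L^{5/2}}\lesssim1$, and hence $\|\nabla F(u)\|_{L^1_tL^{5/3}_x}\lesssim\|u\|_{S(J)}^2$. Thus every solution belongs to $X(J)$ when $J$ is compact.

If $v$ satisfies the same $\mathcal H$ bound, the formula for $\partial_rF$ and Hölder's inequality also give

$$
\|\nabla(F(u)-F(v))\|_{L^{3/2}_{t,x}}\lesssim(\|u\|_X+\|v\|_X)^2\|u-v\|_X .
$$

Together with (4), this yields local existence and uniqueness by the usual contraction, on any interval where the free evolution has sufficiently small $X$ norm.

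### The reduction

Sections 3–5 prove the following.

**Proposition 2.** *Let $\varepsilon>0$, and let $u$ be a radial solution on a compact interval $I$ with $\sup_I\|\vec u\|_{\mathcal H}\le A$. Then the set*

$$
E=\{(t,r)\in I\times(0,\infty):|\psi(t,r)|\ge\varepsilon\}
$$

*satisfies $\mu(E)\le C(A,N,\varepsilon)$.*

**Proof of Theorem 1, assuming Proposition 2.** First let $I$ be compact. On any time interval,

$$
\|u\|_{L^6_{t,x}}^6=|\mathbb S^4|\int\psi^6\,d\mu,\qquad
\|u/r\|_{L^3_{t,x}}^3=|\mathbb S^4|\int|\psi|^3\,d\mu. \tag{6}
$$

Divide $I$ into at most $1+\varepsilon^{-3}\mu(E)$ intervals, over each of which $E$ has measure at most $\varepsilon^3$. Let $J$ be a subinterval of one of them, and let $y=\|u\|_{X(J)}$. Splitting the first integral in (6) between $E$ and its complement gives

$$
\|u\|_{L^6(J\times\mathbb R^5)}^6\lesssim\varepsilon^3+\varepsilon^3y^3.
$$

By (4) and (5),

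$$
y\le C_1\big(A+\varepsilon y+\varepsilon y^2\big),
$$

where $C_1=C_1(A,N)$ is independent of $\varepsilon$. Fix $\varepsilon=\varepsilon(A,N)$ so small that this inequality fails at $y=2C_1A$. The quantity $y$ depends continuously on the endpoints of $J$ and vanishes when $J$ is a point. Hence $y<2C_1A$ on each interval of the partition.

Summing gives $\|u\|_{X(I)}\le C(A,N)$. By monotone convergence, the same bound holds for every interval $I$.

Now suppose $\vec u$ is bounded on $[t_0,T_+)$. By (5), $\nabla F(u)\in L^{3/2}([t_0,T_+)\times\mathbb R^5)$. Let $U(t)$ be the free wave group, which is unitary on $\mathcal H$. By (4), $U(-t)\vec u(t)$ is Cauchy in $\mathcal H$ as $t\to T_+$. If $T_+$ were finite, $\vec u(t)$ would converge and local existence would extend the solution. So $T_+=\infty$, and the limit of $U(-t)\vec u(t)$ is the data of $u_L$. Time reversal gives the other direction. ∎

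## 3. Non-radiative solutions

### A compact class of functions

Let $\mathcal K$ be the set of continuous $\psi\in H^1_{\rm loc}(\Pi)$ such that

$$
\int_0^\infty\big(\psi^2+r^2|\partial\psi|^2\big)(t,r)\,\frac{dr}{r}\le C_0^2A^2\quad\text{for a.e. }t\in\mathbb R. \tag{7}
$$

This set is invariant under (2). It is also **compact for locally uniform convergence**.

Indeed, its elements are bounded by $C_0A$. On any compact interval of radii, $t\mapsto\psi(t,\cdot)$ is uniformly bounded in $H^1$ and uniformly Lipschitz in $L^2$. The embedding $H^1\subset C^{1/2}$ and the inequality $\|g\|_\infty^2\le C\|g\|_{L^2}\|g\|_{H^1}$ give equicontinuity in $r$ and in $t$. So Arzelà–Ascoli applies. Finally, (7), integrated over an arbitrary bounded time interval, passes to limits by weak lower semicontinuity.

### The equation along characteristics

Set

$$
W=r\psi_r+2\psi,\qquad\text{so that}\qquad (r^2\psi)_r=rW. \tag{8}
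$$

For $r>0$, the radial equation $u_{tt}-\Delta u=r^{-3}f$ reads

$$
r^2\psi_{tt}=r^2\psi_{rr}+2r\psi_r-2\psi+f=rW_r-W+f. \tag{9}
$$

Differentiating in $r$ and using (8) gives, in distributions,

$$
W_{tt}-W_{rr}=f_r/r. \tag{10}
$$

For bounded $f$ with $\operatorname{ess\,sup}_t\int_0^\infty rf_r^2\,dr\lesssim1$, define

$$
P_\pm f(t,r)=\int_0^\infty\frac{f_r(t\pm s,r+s)}{r+s}\,ds.
$$

This applies to $f=N(\psi)$ and to $f=\mathbf 1_I(t)N(\psi)$ whenever $\psi\in\mathcal K$. For $R>0$ and $L\ge0$, Minkowski's inequality gives

$$
\left\|\int_L^\infty\frac{|f_r(t\pm s,r+s)|}{r+s}\,ds\right\|_{L^2((R,\infty),dr)}
\lesssim\int_L^\infty\frac{ds}{(R+s)^{3/2}}\lesssim(R+L)^{-1/2}. \tag{11}
$$

So $P_\pm f$ is well defined. Moreover, for sources $f_n,f$ satisfying the above bound uniformly,

$$
f_n\to f\text{ locally uniformly}\quad\Longrightarrow\quad P_\pm f_n\to P_\pm f\text{ in }\mathcal D'(\Pi). \tag{12}
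$$

To see this, pair with a test function. The contribution of $s>L$ is uniformly small for large $L$, by (11). The contribution of $s\le L$ is the pairing of $\partial_rf_n$ with a fixed test function, so it converges.

**Definition.** A function $\psi\in\mathcal K$ is *non-radiative* if, in $\mathcal D'(\Pi)$ and for both signs,

$$
r^2\psi_{tt}=rW_r-W+N(\psi),\qquad W_r\mp W_t=P_\pm N(\psi). \tag{13}
$$

We denote the set of these functions by $\mathcal K_0$.

The second identity is (10) integrated along characteristics, with no contribution from infinity. The set $\mathcal K_0$ contains $0$ and is invariant under (2). By (12) it is closed in $\mathcal K$, hence compact.

**Lemma 3.** *Every $\psi\in\mathcal K_0$ is $C^2$ on $\Pi$ and satisfies*

$$
|\psi|+r|\partial\psi|+r^2|\partial^2\psi|\lesssim1.
$$

**Proof.** By (7), (13), and (11) with $L=0$, for almost every $t$ and all $R>0$ we have

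$$
\frac1R\int_R^{2R}|W|\,dr+\int_R^{2R}|W_r|\,dr\lesssim1.
$$

Thus $|W|\lesssim1$, and so $|\psi_r|\lesssim1/r$. The integrand defining $P_\pm N(\psi)$ is then $O((r+s)^{-2})$, which gives $|\partial W|\lesssim1/r$. In particular $W$ and $\psi_r$ are continuous. Dominated convergence in (13) now shows that $W\in C^1$.

By $r\psi_{rr}=W_r-3\psi_r$ and the first equation in (13), both $\psi_{rr}$ and $\psi_{tt}$ are continuous and $O(r^{-2})$. Taylor's formula

$$
r\psi_t(t,r)=\psi(t+r,r)-\psi(t,r)-\int_0^r(r-s)\psi_{tt}(t+s,r)\,ds
$$

shows that $\psi_t$ is continuous and $O(1/r)$. Finally, $r\psi_{tr}=W_t-2\psi_t$. ∎

Consequently, locally uniform convergence in $\mathcal K_0$ implies $C^1_{\rm loc}$ convergence. By Fatou's lemma, elements of $\mathcal K_0$ also satisfy (7) at every time.

## 4. The Liouville theorem

**Theorem 4.** $\mathcal K_0=\{0\}$.

The proof rests on one pointwise estimate. For $\psi,\tilde\psi\in\mathcal K_0$, put

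$$
\phi=\psi-\tilde\psi,\qquad V=r\phi_r+2\phi,\qquad e=|\phi|+|V|,\qquad \alpha=|\psi|+|\tilde\psi|.
$$

These functions are bounded, by Lemma 3. We have

$$
r\partial_r\big(N(\psi)-N(\tilde\psi)\big)=N'(\psi)(V-2\phi)+\big(N'(\psi)-N'(\tilde\psi)\big)r\tilde\psi_r .
$$

Since $r\tilde\psi_r$ is bounded, this expression is $O(\alpha e)$. So is $N(\psi)-N(\tilde\psi)$. Subtract the identities (13) for $\psi$ and $\tilde\psi$, and use $\int_0^\infty(r+s)^{-2}ds=1/r$. The result is

$$
\big(r|\partial V|+|r^2\phi_{tt}+V|\big)(t,r)\lesssim\sup_{\Gamma(t,r)}\alpha e, \tag{14}
$$

where $\Gamma(t,r)$ is the exterior cone

$$
\Gamma(t,r)=\{(s,\rho):\rho\ge r+|s-t|\}.
$$

**Lemma 5 (unique continuation).** *If $\psi,\tilde\psi\in\mathcal K_0$ agree on some cone $\Gamma(t_0,R_0)$ with $R_0>0$, then they agree on $\Pi$.*

**Proof.** Fix $\tau\in\mathbb R$ and let $m(R)=\sup_{\Gamma(\tau,R)}e$. This function is bounded and nonincreasing. It vanishes for $R\ge R_1:=R_0+|\tau-t_0|$.

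If $(t,r)\in\Gamma(\tau,R)$ and $\sigma\ge0$, then $\Gamma(t,r+\sigma)\subset\Gamma(\tau,R+\sigma)$. By (14) and $r\phi_r=V-2\phi$,

$$
(|\phi_r|+|V_r|)(t,r+\sigma)\lesssim\frac{m(R+\sigma)}{R+\sigma}.
$$

Integrating over $0\le\sigma\le R_1-R$ gives

$$
m(R)\lesssim\int_R^{R_1}m(\rho)\,\frac{d\rho}{\rho},\qquad 0<R\le R_1.
$$

Gronwall's inequality yields $m(R)=0$ for all $R>0$. Hence $\phi(\tau,\cdot)=0$, and $\tau$ was arbitrary. ∎

In the next lemma and its proof, suprema over $r\ge R$ are also taken over all $t\in\mathbb R$.

**Lemma 6.** *There is $\varepsilon_0=\varepsilon_0(A,N)>0$ such that every $\psi\in\mathcal K_0$ with $\sup_{r\ge1}|\psi|\le\varepsilon_0$ vanishes identically.*

**Proof.** *Step 1: $V$ is much smaller than $\phi$.* Consider any pair in $\mathcal K_0$ with $\sup_{r\ge R}\alpha\le\eta$, where $0<\eta\le1$. Let $m=\sup_{r\ge R}e$, and fix $t\in\mathbb R$, $r\ge R$ and $L\ge1$. By the mean value theorem for second differences, there is $t'$ with $|t'-t|\le Lr$ and

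$$
L^2r^2|\phi_{tt}(t',r)|=|\phi(t+Lr,r)-2\phi(t,r)+\phi(t-Lr,r)|\le4m.
$$

By (14), $|V(t',r)|\lesssim(L^{-2}+\eta)m$ and $|V(t,r)-V(t',r)|\lesssim L\eta m$. Taking $L=\eta^{-1/3}$ gives $\sup_{r\ge R}|V|\lesssim\eta^{2/3}m$. For small $\eta$, the contribution of $V$ to $m$ can be absorbed, and so

$$
\sup_{r\ge R}|V|\le C_2\,\eta^{2/3}\sup_{r\ge R}|\phi|. \tag{15}
$$

Choose $\varepsilon_0$ so that, for all $\eta\le2\varepsilon_0$, (15) holds and $C_2\eta^{2/3}\le\frac14$.

*Step 2: behaviour at infinity.* Let $\psi$ be as in the lemma, and set $M(R)=\sup_{r\ge R}|\psi|$. With $\tilde\psi=0$, (15) gives $|W|\le M(R)/4$ for $r\ge R\ge1$. For such $r$, (8) gives

$$
4r^2|\psi(t,2r)|\le r^2M(R)+\frac{M(R)}4\int_r^{2r}\rho\,d\rho=\frac{11}{8}r^2M(R).
$$

Thus $M(2R)\le\frac{11}{32}M(R)\le2^{-3/2}M(R)$, and $M(R)\lesssim R^{-3/2}$. Applying (15) again, now with $\eta=M(R)$, we find

$$
|W(t,r)|\lesssim M(r)^{5/3}\lesssim r^{-5/2},\qquad r\ge1.
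$$

Integrating (8), we obtain a bounded continuous function $\ell$ such that

$$
r^2\psi(t,r)=\ell(t)+O(r^{-1/2})\quad\text{for }r\ge1,\text{ uniformly in }t. \tag{16}
$$

By (14) with $\tilde\psi=0$, we also have $(r^2\psi)_{tt}\to0$ uniformly in $t$ as $r\to\infty$. Hence $\ell''=0$ in distributions. Being bounded, $\ell$ is constant.

*Step 3: $\psi$ is stationary.* Fix $h\in\mathbb R$ and take $\tilde\psi(t,r)=\psi(t+h,r)$. Since $\ell$ is constant, (16) shows that

$$
\kappa:=\sup_{r\ge1}r^{5/2}|\phi|<\infty.
$$

By (15), $|V|\le\frac14\kappa r^{-5/2}$ for $r\ge1$. Since $(r^2\phi)_r=rV$ and $r^2\phi\to0$ as $r\to\infty$,

$$
r^2|\phi(t,r)|\le\frac\kappa4\int_r^\infty\rho^{-3/2}\,d\rho=\frac\kappa2\,r^{-1/2}.
$$

So $\kappa\le\kappa/2$, and $\phi=0$ for $r\ge1$. By Lemma 5, $\phi=0$ everywhere. As $h$ was arbitrary, $\psi$ is independent of $t$.

*Step 4: stationary solutions vanish.* The function $g(y)=\psi(0,\exp y)$ belongs to $H^1(\mathbb R)$ by (7). By (9) and (13), it solves

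$$
g''+g'-2g+N(g)=0.
$$

Hence $g\in H^2(\mathbb R)$, so $g$ and $g'$ tend to $0$ at $\pm\infty$. Multiplying by $g'$ and integrating gives $\int(g')^2=0$. Thus $g=0$. ∎

**Proof of Theorem 4.** Suppose $\psi\in\mathcal K_0$ is not zero. By Lemma 6, the relatively closed set

$$
Z=\{(t,r)\in\Pi:|\psi(t,r)|\ge\varepsilon_0\}
$$

is nonempty. After applying (2), we may assume $(0,1)\in Z$.

We first show that $Z\cap\{|t|\le nr\}$ is bounded for each $n\ge1$. Otherwise there are $(t_k,r_k)\in Z$ with $r_k\to\infty$ and $t_k/r_k\to t_*\in[-n,n]$. A subsequence of $\psi(r_kt,r_kr)$ converges in $C^1_{\rm loc}$ to some $\Psi\in\mathcal K_0$ with $|\Psi(t_*,1)|\ge\varepsilon_0$. For every $R>0$, (7) at time $0$ gives

$$
\int_R^\infty(\Psi^2+r^2\Psi_t^2)(0,r)\frac{dr}r
\le\liminf_{k\to\infty}\int_{r_kR}^\infty(\psi^2+r^2\psi_t^2)(0,r)\frac{dr}r=0.
$$

So $w=r\Psi$ has zero Cauchy data at $t=0$. It is a $C^2$ solution of

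$$
w_{tt}-w_{rr}=r^{-2}\big(N(\Psi)/\Psi-2\big)w.
$$

The potential is continuous on $\Pi$, with $N(s)/s$ defined to be $0$ at $s=0$. By finite speed of propagation in one dimension, $\Psi=0$ for $r>|t|$. Lemma 5 then gives $\Psi=0$, a contradiction.

It follows that $Z\cap\{r-|t|/n\ge1\}$ is compact, and it contains $(0,1)$. Therefore $r-|t|/n$ attains its maximum over $Z$, at a point $(\tau_n,\rho_n)$ say. Every $(t,r)\in Z$ satisfies $r\le\rho_n+|t-\tau_n|/n$. The functions $\psi_n(t,r)=\psi(\tau_n+\rho_nt,\rho_nr)$ thus satisfy

$$
|\psi_n(0,1)|\ge\varepsilon_0,\qquad |\psi_n(t,r)|<\varepsilon_0\quad\text{for }r>1+|t|/n.
$$

A subsequential limit belongs to $\mathcal K_0$, is nonzero at $(0,1)$, and is bounded by $\varepsilon_0$ on $\{r\ge1\}$. This contradicts Lemma 6. ∎

## 5. Proof of Proposition 2

Write $I=[t_-,t_+]$, and let $u^\pm$ be the free wave with data $\vec u(t_\pm)$ at time $t_\pm$. Extend $u$ to all times by $u^-$ for $t<t_-$ and by $u^+$ for $t>t_+$. The extended $\vec u$ is continuous in $\mathcal H$ and has norm at most $A$. By (3), the functions $\psi=ru$ and $\psi^\pm=ru^\pm$ belong to $\mathcal K$.

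Define $W$ and $W^\pm$ by (8), and put $f=\mathbf 1_I(t)N(\psi)$. Then

$$
r^2\psi_{tt}=rW_r-W+f,\qquad(\partial_r\mp\partial_t)(W-W^\pm)=P_\pm f. \tag{17}
$$

The first identity is (9). For the second, apply $\partial_r\pm\partial_t$ to each side. By (10) and the definition of $P_\pm$, both results equal $-f_r/r$. The difference of the two sides is therefore a distribution that is constant along the rays $t\mp r=\text{const}$. Both sides vanish in the region $\pm(t-t_\pm)>0$, and every such ray enters this region. So the difference is zero.

Let $Q_n(z)$ be the hyperbolic ball of radius $n$ about $z\in\Pi$, and set

$$
\Phi=|\psi^+|^3+|\psi^-|^3.
$$

By (4) and (6), applied to the two free waves, $\int_\Pi\Phi\,d\mu\lesssim1$.

**Claim.** *There is an integer $n=n(A,N,\varepsilon)$, independent of $u$ and $I$, such that*

$$
|\psi(z)|\ge\varepsilon\quad\Longrightarrow\quad\int_{Q_n(z)}\Phi\,d\mu\ge\frac1n. \tag{18}
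$$

Suppose not. For each $n$, take a counterexample and use (2) to move its point $z$ to $(0,1)$. We obtain $\psi_n,\psi_n^\pm\in\mathcal K$ and sources $f_n$ as above, with

$$
|\psi_n(0,1)|\ge\varepsilon,\qquad\int_{Q_n((0,1))}\big(|\psi_n^+|^3+|\psi_n^-|^3\big)\,d\mu<\frac1n.
$$

By compactness of $\mathcal K$, along a subsequence $\psi_n\to\Psi\in\mathcal K$ and $\psi_n^\pm\to0$ locally uniformly.

Outside its original time interval, $\psi_n$ equals $\psi_n^+$ or $\psi_n^-$. Hence

$$
|f_n-N(\psi_n)|\le|N(\psi_n^+)|+|N(\psi_n^-)|.
$$

So $f_n\to N(\Psi)$ locally uniformly on all of $\Pi$, however the time intervals behave. By (12) we may pass to the limit in (17), and we find that $\Psi$ satisfies (13). Thus $\Psi\in\mathcal K_0$ and $|\Psi(0,1)|\ge\varepsilon$. This contradicts Theorem 4 and proves the claim.

All the balls $Q_n(z)$ have the same finite area $v_n$, and $z'\in Q_n(z)$ if and only if $z\in Q_n(z')$. Integrating (18) over $E$ and using Tonelli's theorem gives

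$$
\mu(E)\le n\int_E\int_{Q_n(z)}\Phi\,d\mu\,d\mu(z)\le n\,v_n\int_\Pi\Phi\,d\mu\le C(A,N,\varepsilon).
$$

This proves Proposition 2, and with it Theorem 1. ∎

## References

[B] A. Bulut, *The radial defocusing energy-supercritical cubic nonlinear wave equation in $\mathbb R^{1+5}$*, arXiv:1104.2002.

[CK] G. Camliyurt and C. E. Kenig, *Scattering for radial bounded solutions of focusing supercritical wave equations in odd dimensions*, arXiv:2201.04710.

[DL] B. Dodson and A. Lawrie, *Scattering for radial, semi-linear, super-critical wave equations with bounded critical norm*, Arch. Ration. Mech. Anal. 218 (2015); arXiv:1407.8199.

[DKM1] T. Duyckaerts, C. Kenig and F. Merle, *Scattering for radial, bounded solutions of focusing supercritical wave equations*, Int. Math. Res. Not. (2014); arXiv:1208.2158.

[DKM2] T. Duyckaerts, C. Kenig and F. Merle, *Profiles for bounded solutions of dispersive equations, with applications to energy-critical wave and Schrödinger equations*, arXiv:1311.0665.

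[DKM3] T. Duyckaerts, C. Kenig and F. Merle, *Decay estimates for nonradiative solutions of the energy-critical focusing wave equation*, arXiv:1912.07655.

[DR] T. Duyckaerts and T. Roy, *Blow-up of the critical Sobolev norm for nonscattering radial solutions of supercritical wave equations on $\mathbb R^3$*, Bull. Soc. Math. France 145 (2017), 503–573.

[DY] T. Duyckaerts and J. Yang, *Blow-up of a critical Sobolev norm for energy-subcritical and energy-supercritical wave equations*, arXiv:1703.05168.

[ESS] L. Escauriaza, G. Seregin and V. Šverák, *$L_{3,\infty}$-solutions of the Navier–Stokes equations and backward uniqueness*, Russian Math. Surveys 58 (2003), 211–250.

[GV] J. Ginibre and G. Velo, *Generalized Strichartz inequalities for the wave equation*, J. Funct. Anal. 133 (1995), 50–68.

[KLS] C. Kenig, A. Lawrie and W. Schlag, *Relaxation of wave maps exterior to a ball to harmonic maps for all data*, Geom. Funct. Anal. 24 (2014), 610–647.

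[KM] C. Kenig and F. Merle, *Nondispersive radial solutions to energy supercritical non-linear wave equations, with applications*, Amer. J. Math. 133 (2011); arXiv:0810.4834.

[KT] M. Keel and T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[KV] R. Killip and M. Visan, *The radial defocusing energy-supercritical nonlinear wave equation in all space dimensions*, Proc. Amer. Math. Soc. 139 (2011), 1805–1817.

[PQS] P. Poláčik, P. Quittner and P. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007), 555–579.

[SW] E. M. Stein and G. Weiss, *Fractional integrals on $n$-dimensional Euclidean space*, J. Math. Mech. 7 (1958), 503–514.

[T] T. Tao, *Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schrödinger equation for radial data*, New York J. Math. 11 (2005), 57–80.
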